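\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Group algebras of infinite groups of Lie type]
{The isomorphism problem for complex group algebras of infinite simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

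\begin{abstract}
Let $G$ be a simple group of Lie type over an infinite locally finite field $F$ that is not algebraically closed. We determine all groups $H$ with $\CC H\cong\CC G$: they are the simple groups of Lie type that share four arithmetic invariants with $G$. If $F$ has extensions of every finite degree, then $H\cong G$. This extends to infinite groups Tong-Viet's theorem that a finite simple group of Lie type is determined by its complex group algebra.
\end{abstract}

\maketitle

\section{Statement of the results}

Brauer's Problem~2 \cite{Brauer} asks when non-isomorphic groups have isomorphic group algebras. For a finite group, the complex group algebra records just the character degrees and their multiplicities. Tong-Viet \cite{TV1,TV2,TV3} proved that this is enough to recognize every finite nonabelian simple group. The same is true of quasisimple groups \cite{BNOT}, but Bian and Yang \cite{BY} have recently shown that it fails for almost simple groups. See \cite{Vasilev} for a survey.

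The group algebra of an infinite locally finite group can retain much less. For instance, all countably infinite periodic abelian groups have the same complex group algebra, that of the locally constant functions on the Cantor set. We study Brauer's question for the closest infinite relatives of the finite simple groups:
\begin{quote}
\emph{if $G$ is a simple group of Lie type over an infinite locally finite field, which groups $H$ satisfy $\CC H\cong\CC G$?}
\end{quote}
By the theorem of Belyaev, Borovik, Hartley--Shute and Thomas (see \cite{Hartley}), these groups $G$ are exactly the infinite simple periodic linear groups. Hartley and Zalesskii \cite{HZ} showed that the augmentation ideal is the only proper nonzero ideal of $\CC G$. So $G$ has no nontrivial finite-dimensional complex representation, and there are no character degrees to compare. We know of no earlier answer for any of the fields considered below.

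Let $p$ be the characteristic of $G$. Besides $p$, we use three invariants, of which the first two are supernatural numbers:
\begin{itemize}
\item $|G|$, the least common multiple of the orders of the finite subgroups of $G$;
\item $c(G)$, the least common multiple of the orders of the finite $p'$-subgroups of $G$ that centralize an element of order $p$;
\item $\kappa(G)\le\aleph_0$, the number of conjugacy classes of elements of order divisible by $p$.
\end{itemize}

\begin{theorem}\label{main1}
Let $G$ be a simple group of Lie type over an infinite locally finite field of characteristic $p$ that is not algebraically closed, and let $H$ be any group. Then $\CC H\cong\CC G$ as $\CC$-algebras if and only if $H$ is a simple group of Lie type over an infinite locally finite field of characteristic $p$ and
\[|H|=|G|,\qquad c(H)=c(G),\qquad \kappa(H)=\kappa(G).\]
\end{theorem}

We solve these equations for a large class of fields. Let $\omega(F)$ be the set of primes $\ell$ such that $F$ has no extension of degree $\ell$.

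\begin{theorem}\label{main2}
Let $G$ be a simple group of Lie type over an infinite locally finite field $F$. Assume that $\omega(F)$ is finite and contains neither $2$ nor $3$. Let $H$ be a group not isomorphic to $G$. Then $\CC H\cong\CC G$ if and only if $F$ has characteristic $2$ and $\{G,H\}$ is one of the pairs
\[\{\PSL_m(E_2),\ \Sp_{2m-2}(E)\},\qquad \{\PSL_{2m}(E_2),\ \Omega^-_{4m}(E)\}.\]
Here $E_2/E$ is a quadratic extension with $F\in\{E,E_2\}$, and $m>1$ is an integer whose prime divisors all lie in $\omega(F)$.
\end{theorem}

In particular, if a locally finite field $F$ has extensions of every finite degree, then \emph{every simple group of Lie type over $F$ is determined among all groups by its complex group algebra}. For finite $F$ this is Tong-Viet's theorem, and there are continuum many infinite such fields in each characteristic. For locally finite $H$, both theorems also hold with group $C^*$-algebras in place of group algebras, by Lemma~\ref{elliott}.

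The proof uses Elliott's classification of locally semisimple algebras, Gluck's character bounds, and the classification of finite simple groups. Algebraically closed fields are excluded because our proof that $H$ is of Lie type needs a prime not dividing $|G|$.

Section~\ref{prelim} contains the quoted results and Section~\ref{arith} the arithmetic of $|G|$ and $c(G)$. In Section~\ref{simple} we find the ordering of the group $K_0(\CC G)$ and deduce that $H$ is of Lie type. The main work is in Section~\ref{K0}, where we compute this group. Theorem~\ref{main1} is proved in Section~\ref{inv} and Theorem~\ref{main2} in Section~\ref{final}.

\begin{notation}
For a finite group $A$, we write $R(A)$ for the ring of virtual characters, and $[\alpha,\beta]=|A|^{-1}\sum_{g}\alpha(g^{-1})\beta(g)$. Induction to $B$ is denoted by $\alpha^B$ and restriction to $A$ by $\beta_A$. The $p'$-part of an element $g$ is $g_{p'}$. If $n$ is a natural or supernatural number and $\ell$ is a prime, then $v_\ell(n)$ is the exponent of $\ell$ in $n$, and $n_\ell$, $n_{\ell'}$ are the $\ell$-part and $\ell'$-part of $n$. We define $|H|$ and $c(H)$ as above for every locally finite group $H$.
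\end{notation}

\section{Preliminaries}\label{prelim}

We first fix our description of the groups. Let $F$ be an infinite subfield of $\Fb$. It is determined by the supernatural number $N=\lcm\{f:\FF_{p^f}\subseteq F\}$, and $\omega(F)=\{\ell: v_\ell(N)=\infty\}$. Let $G=X(F)$ be the simple group of Lie type $X$ over $F$. To avoid repetitions, the classical types are $A_r$ $(r\ge1)$, ${}^2A_r$ and $C_r$ $(r\ge2)$, $B_r$ ($r\ge3$, $p$ odd), and $D_r$, ${}^2D_r$ $(r\ge4)$. For ${}^2A_r$, ${}^2D_r$, ${}^2E_6$ and ${}^3D_4$, the field $F$ is the smaller of the two fields involved.

The group $G$ is the union of a chain of finite simple groups
\[G_i=X(q_i),\qquad q_i=p^{f_i},\qquad f_1\mid f_2\mid\cdots,\qquad \lcm_i f_i=N.\]
After discarding finitely many terms, we may assume that $v_\ell(f_1)=v_\ell(N)$ for $\ell\in\{2,3\}\setminus\omega(F)$, and that $G_i=\mathbf G^{\sigma_i}/Z$. Here $\mathbf G$ is a simple, simply connected algebraic group, $\sigma_1$ is a Steinberg endomorphism, $\sigma_i=\sigma_1^{f_i/f_1}$, and $Z$ is a finite central $p'$-subgroup independent of $i$.

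If $H$ is a countable locally finite group, then $K_0(H):=K_0(\CC H)$ is the direct limit, under induction, of the groups $R(A)$ for finite $A\le H$. Its positive cone $K_0(H)^+$ consists of $0$ and the images of characters. Its order unit $w$ is the image of the trivial character of the trivial subgroup.

\begin{lemma}[Elliott \cite{Elliott}]\label{elliott}
For countable locally finite groups $G$ and $H$, the following are equivalent: $\CC H\cong\CC G$; $C^*(H)\cong C^*(G)$; there is an isomorphism of ordered groups $K_0(H)\to K_0(G)$ preserving $w$.
\end{lemma}

\begin{lemma}[Gluck \cite{Gluck1,Gluck2}]\label{gluck}
The maximum of $|\chi(g)|/\chi(1)$, over $1\ne g\in G_j$ and nontrivial $\chi\in\Irr(G_j)$, tends to $0$ as $j\to\infty$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.6]{Hartley}}]\label{hartley}
Let $H$ be an infinite simple locally finite group. If some finite group is not a section of $H$, then $H$ is of Lie type over an infinite locally finite field.
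\end{lemma}

\begin{lemma}[{Steinberg \cite[13.3]{Steinberg}}]\label{steinberg}
Let $\sigma$ be a Steinberg endomorphism of a simply connected semisimple group $\mathbf S$. Restriction is a bijection from the irreducible $\mathbf S$-modules with $\sigma$-restricted highest weight onto the irreducible $\Fb\mathbf S^\sigma$-modules.
\end{lemma}

The $\sigma$-restricted weights are defined by the action of $\sigma$ on the based root datum. So they are permuted by every automorphism of $\mathbf S$ that commutes with $\sigma$.

\begin{lemma}[{Brauer; see \cite[Lemma 2.15]{Navarro}}]\label{brauer}
Let $\varphi$ be a $p$-Brauer character of a finite group $A$. Then $\tilde\varphi(g)=\varphi(g_{p'})$ defines a virtual character of $A$. So does $|A|_p\,\varphi$, extended by zero.
\end{lemma}

\begin{lemma}[{Atiyah \cite[\S\S7--8]{Atiyah}}]\label{atiyah}
For finite groups $A$ there are filtrations $R_1(A)\supseteq R_2(A)\supseteq\cdots$, preserved by restriction, such that $R_1(A)=\{\alpha\in R(A):\alpha(1)=0\}$ and $R_n(A)/R_{n+1}(A)$ is a subquotient of $H^n(A,\ZZ)$. If $A$ is cyclic, then $R_{2m}(A)=R_1(A)^m$.
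\end{lemma}

The last lemma consists of standard arguments of Specker, Schanuel and Eilenberg.

\begin{lemma}\label{modules}
Let $\Lambda$ be a principal ideal domain.
\begin{enumerate}
\item[(i)] A countable submodule of a direct product of copies of $\Lambda$ is free.
\item[(ii)] Let $M,M'$ be free $\Lambda$-modules of the same rank, at most $\aleph_0$. Let $t:M\to J$ and $t':M'\to J$ be epimorphisms onto a module whose finitely generated submodules are cyclic. If the rank is infinite or $J$ is torsion-free, then $t=t'\phi$ for some isomorphism $\phi:M\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A submodule of finite rank embeds in a finite subproduct, so it is finitely generated. Our module is therefore the union of a chain of finitely generated pure submodules, each a direct summand of the next.

(ii) If the rank is finite, then $J$ is free and both maps split. Otherwise write $M$ as a direct sum of free modules of rank $2$. Each has cyclic image, so by the Smith normal form it has a basis with one member in $\ker t$. Hence $(M,t)\cong(M\oplus M',t\oplus0)$. Choose $\gamma:M'\to M$ with $t\gamma=t'$. The map $(x,y)\mapsto(x+\gamma y,y)$ shows that this pair is isomorphic to $(M\oplus M',t\oplus t')$. By symmetry, so is $(M',t')$.
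\end{proof}

\section{Orders and centralizers}\label{arith}

The order formulas \cite{Carter} can be written as $|Z|\,|G_i|_{p'}=\prod_d(q_i^d-1)^{e_d}$, with integers $e_d$ depending only on $X$. Table~\ref{orders} lists the formal sums $\sum_d e_d[d]$. Put
\[h_X(x,y)=\sum_d e_d\,x^{v_2(d)}y^{v_3(d)},\qquad b_n=\sum_{d=1}^n x^{v_2(d)}.\]
Let $g_X(x)$ be $h_X(x,1)$ divided by the largest power of $x$ that divides it. Note that $g_X(1)=\sum_d e_d>0$ and $b_n(0)=\lceil n/2\rceil$.

\begin{table}[ht]
\caption{Orders of the groups of Lie type.}\label{orders}
\footnotesize
\begin{tabular}{lll}
$X$&$\sum e_d[d]$&$g_X$\\\hline
$A_1$&$[2]$&$1$\\
$A_r$, $r\ge2$&$[2]+[3]+\dots+[r+1]$&$b_{r+1}-1$\\
$B_r$, $C_r$&$[2]+[4]+\dots+[2r]$&$b_r$\\
$D_r$&$[2]+[4]+\dots+[2r-2]+[r]$&$1+xb_{r-1}$ if $r$ is odd\\
&&$b_r-x^v+x^{v-1}$ if $v=v_2(r)>0$\\
${}^2D_{r+1}$&$[2]+[4]+\dots+[2r+2]-[r+1]$&$xb_{r+1}-1$ if $r$ is even\\
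&&$b_{r+1}-x^{v-1}$ if $v=v_2(r+1)>0$\\
${}^2A_{n-1}$&$\sum_{d\text{ even}}[d]+\sum_{d\text{ odd}}([2d]-[d])$, $2\le d\le n$&$xb_{\lfloor n/2\rfloor}+\lfloor (n-1)/2\rfloor(x-1)$\\
$G_2$&$[2]+[6]$&$2$\\
$F_4$&$[2]+[6]+[8]+[12]$&$2+x+x^2$\\
$E_6$&$[2]+[5]+[6]+[8]+[9]+[12]$&$2+2x+x^2+x^3$\\
$E_7$&$[2]+[6]+[8]+[10]+[12]+[14]+[18]$&$5+x+x^2$\\
$E_8$&$[2]+[8]+[12]+[14]+[18]+[20]+[24]+[30]$&$4+2x+2x^2$\\
${}^2E_6$&$[2]-[5]+[6]+[8]-[9]+[10]+[12]+[18]$&$-2+4x+x^2+x^3$\\
${}^3D_4$&$[2]-[4]+[6]+[12]$&$2$\\
${}^2B_2$&$[1]-[2]+[4]$&$1-x+x^2$\\
${}^2G_2$&$[1]-[3]+[6]$&$1$\\
${}^2F_4$&$[1]-[3]+[4]+[12]$&$2$\\\hline
\end{tabular}
\end{table}

The next two lemmas adapt Artin's method of recognizing a finite simple group from its order (see \cite{KLST}). We use Zsigmondy's theorem \cite{Zsigmondy}: for each $e>6$ there is a prime $\ell$, necessarily greater than $e$, modulo which $p$ has order $e$.

\begin{lemma}\label{symbol}
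Let $G=X(F)$ and $H=X'(F')$, where $F,F'$ are infinite subfields of $\Fb$, and let $N'$, $e'_d$ be the data of $H$. If $\omega(F)$ is finite and $|G|=|H|$, then $\omega(F')=\omega(F)$ and
\begin{equation}\label{eqsymbol}
\sum_d e_d[dN]=\sum_d e'_d[dN']
\end{equation}
in the free abelian group on the set of supernatural numbers.
\end{lemma}

\begin{proof}
Let $a(e)$ be the sum of the $e_d$ with $e\mid dN$, and define $a'(e)$ likewise. If $\ell$ is a large prime and $p$ has order $e$ modulo $\ell$, then for all large $i$
\begin{equation}\label{val}
v_\ell(|G_i|)=a(e)\bigl(v_\ell(p^e-1)+v_\ell(f_i)\bigr).
\end{equation}
Take $e=f_j$ with $j$ large. Then $a(e)=\sum e_d>0$, so $\ell$ divides $|G|=|H|$. Hence $f_j\mid dN'$ for some $d$ with $e_d'\ne0$. It follows that $N$ divides a finite multiple of $N'$, and conversely by symmetry. So $\omega(F')=\omega(F)$, and $v_\ell(N)=v_\ell(N')<\infty$ for all large $\ell$. Now \eqref{val} gives $a(e)=a'(e)$ for all large $e$.

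Suppose that the difference $\sum_M n_M[M]$ of the two sides of \eqref{eqsymbol} is nonzero. Choose $M$ in its support maximal under divisibility. There are arbitrarily large integers $e$ that divide $M$ and no other member of the support. For these, $a(e)-a'(e)=n_M\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{types}
Suppose that $X\ne X'$ and that $h_X/h_{X'}=x^ay^b$ with $a,b\in\ZZ$. Then $\{X,X'\}$ is one of the following:
\begin{enumerate}
\item[(i)] $\{B_r,C_r\}$;
\item[(ii)] $\{A_{n-1},B_{n-1}\}$ or $\{A_{n-1},C_{n-1}\}$, with $n$ odd;
\item[(iii)] $\{A_{n-1},{}^2D_n\}$, with $n\equiv2\pmod 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_X=g_{X'}=g$, say. Put $r=g(1)$. The types with $g(0)<0$ are ${}^2A_{2r}$, ${}^2A_{2r-1}$, ${}^2D_{r+1}$ with $r\ge4$ even, and ${}^2E_6$ with $r=4$. Their values of $g(0)$ are $-r$, $1-r$, $-1$ and $-2$, so no two agree. Thus $g(0)>0$.

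Let $r\ge3$ be odd. The constant term separates $D_r$ and $E_7$ from all other types. The polynomials for $A_r$ and ${}^2D_{r+1}$ differ from $b_r$, and they are equal only if $v_2(r+1)=1$. This gives (i) or (iii).

If $r=1$ or $r$ is even, the sets of types sharing a polynomial $g$ are
\[\{A_1,{}^2G_2\},\quad\{G_2,{}^3D_4,{}^2F_4\},\quad\{D_8,E_8\},\quad\{A_r,B_r,C_r\},\]
with $F_4$ added to the last set when $r=4$. For the five types in the first two sets, $h_X$ is respectively
\[x,\quad 1-y+xy,\quad x(1+y),\quad x(1+y-x+xy),\quad 1-y+x^2+x^2y,\]
and no two of these differ by a monomial factor. Finally, $h_X(1,y)$ is $6+2y$ for $D_8$ and $4+3y+y^2$ for $E_8$. It is $2+2y$ for $F_4$ and $3+y$ for $A_4$, $B_4$, $C_4$. This leaves (i) and (ii).
\end{proof}

For a finite group $A$, the number $c(A)$ is the least common multiple of the numbers $|C_A(u)|_{p'}$ with $u$ of order $p$. Also $c(G)=\lcm_i c(G_i)$.

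\begin{lemma}\label{cent}
Let $q$ be a power of $p$. Put $t_k=\prod_{d=1}^k(q^{2d}-1)$ and $s_k=(t_k)_2$.
\begin{enumerate}
\item[(i)] If $n\ge3$, then $c(\PSL_n(q))=|\GL_{n-2}(q)|_{p'}/\gcd(n,q-1)$. In particular, $c(\PSL_n(q^2))=t_{n-2}/\gcd(n,q^2-1)$.
\item[(ii)] Let $p=2$ and $n\ge4$. Then $c(\Sp_{2n-2}(q))=t_{n-2}$. If $n$ is even, then also $c(\Omega_{2n}^-(q))=t_{n-2}$.
\item[(iii)] If $p$ is odd and $n\ge4$ is even, then $s_{n-2}$ divides $c(\mathrm P\Omega^-_{2n}(q))$.
\item[(iv)] If $p$ is odd and $r\ge3$, then $c(\Omega_{2r+1}(q))_2<s_{r-1}\le c(\PSp_{2r}(q))_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the orders of unipotent centralizers given in \cite[Chapter 7]{LS} and, for involutions in characteristic $2$, in \cite[\S\S7--8]{AS}. Let $u$ have order $p$, with $m_i$ Jordan blocks of size $i$ on the natural module $V$.

(i) We have $|C_{\GL_n(q)}(u)|_{p'}=\prod_i|\GL_{m_i}(q)|_{p'}$. If $u$ is a transvection, the determinant is surjective on this centralizer, and $|C_{\PSL_n(q)}(u)|_{p'}$ is the stated number. Otherwise $\sum m_i\le n-2$, and $|C_{\PSL_n(q)}(u)|_{p'}$ divides $|\GL_{n-2}(q)|_{p'}/(q-1)$.

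(ii) For $u\in\Sp_{2r}(q)$ and $l=m_2$, the odd part of the centralizer order divides $t_{\lfloor l/2\rfloor}t_{r-l}$. This divides $t_{r-\lceil l/2\rceil}$, and a transvection gives exactly $t_{r-1}$. The first assertion follows.

Next, $\Sp_{2n-2}(q)\le\Omega^-_{2n}(q)\le\Sp_{2n}(q)$, and $l$ is even for $u\in\Omega_{2n}^-(q)$. So only $l=2$ needs to be examined. The two kinds of such involutions give $t_{n-2}$ and $(q^2-1)(q^{n-2}+1)t_{n-3}$. The second number divides the first, because $n$ is even.

(iii) Here $\Omega^-_{2n}(q)$ has trivial centre and index $4$ in $\OO(V)$. Write $V=V_1\perp V_2$ with $\dim V_1=3$, and take $u\in\Omega(V_1)$. Then $u$ centralizes $\{\pm1\}\times\OO(V_2)$, whose order has $2$-part $4s_{n-2}$.

(iv) A transvection of $\PSp_{2r}(q)$ centralizes a subgroup $\Sp_{2r-2}(q)$. This gives the second inequality. For the first, note that $s_k=(q^2-1)_2^k\,(k!)_2$, so $s_as_b\le s_{a+b}$ and $s_{k+1}\ge8s_k$. Also
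\[|\Sp_{2k}(q)|_2=s_k,\qquad|\OO_{2k+1}(q)|_2=2s_k,\qquad|\OO^\pm_{2k}(q)|_2\le s_k.\]
Modulo a normal $p$-subgroup, $C_{\OO(V)}(u)$ is a product of orthogonal groups of dimension $m_i$ for odd $i$ and symplectic groups of dimension $m_i$ for even $i$. Put $k=\sum\lfloor m_i/2\rfloor$, and let $j$ be the number of odd $m_i$. Then $j$ is odd, and
\[|C_{\SO(V)}(u)|_2\le2^{j-1}s_k,\qquad 2r+1\ge j^2+2k.\]
If $j\ge3$, then $r-1-k\ge j$, so $2^{j-1}s_k<s_{r-1}$. If $j=1$, then $k\le r-1$, and we are done unless $k=r-1$. In that case $u$ has Jordan type $(3,1^{2r-2})$ or $(2^2,1^{2r-3})$. So $u$ is trivial on a nondegenerate subspace of dimension at least $3$, and it commutes with an element of $\SO(V)\setminus\Omega(V)$. Therefore $|C_{\Omega(V)}(u)|_2\le s_{r-1}/2$.
\end{proof}

\section{$H$ is a simple group of Lie type}\label{simple}

Let $H$ be a countable locally finite group. If $x\in K_0(H)$ is the image of $\alpha\in R(A)$ and $f$ is a class function on $H$, put $\langle x,f\rangle=[\alpha,f_A]$. This is well defined by Frobenius reciprocity, and $f$ is determined by the map $\langle\,\cdot\,,f\rangle$. Moreover,
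\begin{equation}\label{nondeg}
\text{if $\langle x,f\rangle=0$ for all class functions $f$, then $x=0$.}
\end{equation}
Indeed, choose a finite $B\ge A$ such that $H$-conjugate elements of $A$ are $B$-conjugate. Every class function of $B$ agrees on $A$ with one of $H$, so $\alpha^B=0$. The same proof applies to $x\in K_0(H)\otimes\CC$.

The constant function $1$ and the characteristic function of the identity give homomorphisms
\[\eps(x)=[\alpha,1_A]\in\ZZ,\qquad\tau(x)=\alpha(1)/|A|\in\QQ.\]
The group $\tau(K_0(H))$ consists of the rationals whose denominators divide $|H|$.

\begin{lemma}\label{cone}
Let $G=X(F)$. Then
\[K_0(G)^+=\{0\}\cup\{x:\eps(x)\ge0,\ \tau(x)>0\}.\]
\end{lemma}

\begin{proof}
One inclusion is clear. Let $x$ be the image of $\alpha\in R(G_i)$, with $\eps(x)\ge0$ and $\tau(x)>0$. For $j\ge i$ and $\chi\in\Irr(G_j)$,
\[[\alpha^{G_j},\chi]=\frac{\chi(1)}{|G_i|}\Bigl(\alpha(1)+\sum_{1\ne g\in G_i}\alpha(g^{-1})\frac{\chi(g)}{\chi(1)}\Bigr).\]
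By Lemma~\ref{gluck}, this is positive for all nontrivial $\chi$ when $j$ is large. For trivial $\chi$ it equals $\eps(x)$. So $\alpha^{G_j}$ is a character.
\end{proof}

\begin{proposition}\label{recognize}
Let $G=X(F)$, and let $H$ be a group with $\CC H\cong\CC G$. Then $H$ is a countably infinite, simple, locally finite group, and the induced isomorphism $K_0(H)\to K_0(G)$ preserves $\eps$ and $\tau$. In particular $|H|=|G|$. If $F\ne\Fb$, then $H$ is of Lie type over an infinite locally finite field.
\end{proposition}

\begin{proof}
The algebra $\CC H$ is locally finite-dimensional and has dimension $\aleph_0$. So $H$ is locally finite and countably infinite. Identify the ordered groups $K_0(H)$ and $K_0(G)$.

Let $s$ be a \emph{state}, that is, a homomorphism $K_0(G)\to\mathbb R$ with $s(w)=1$ that is nonnegative on the positive cone. If $\eps_G(x)\ge0$ and $\tau_G(x)\ge0$, then $nx+w$ is positive for all $n\ge 1$, so $s(x)\ge0$. The image of $(\eps_G,\tau_G)$ spans $\QQ^2$. It follows that $s=a\eps_G+b\tau_G$ with $a,b\ge0$ and $a+b=1$. Thus $\eps_G$ is the only state that can vanish on a nonzero positive element.

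Let $1\ne M\unlhd H$. The characteristic function of $M$ defines a state. This state vanishes on the image of a nontrivial linear character of a cyclic subgroup of $M$, so it equals $\eps_G$. As this also applies to $M=H$, we conclude that $H$ is simple and $\eps_H=\eps_G$.

Write $\tau_H=a\eps_G+b\tau_G$. Evaluation at the trivial character of a finite subgroup $A\le H$ gives $a\le1/|A|$. Hence $a=0$, so $\tau_H=\tau_G$ and $|H|=|G|$.

Finally let $F\neq\Fb$. Then some integer $e>6$ divides none of the numbers $dN$ with $e_d\ne0$. A prime modulo which $p$ has order $e$ does not divide $|G|=|H|$, so Lemma~\ref{hartley} applies.
\end{proof}

\section{The structure of $K_0(G)$}\label{K0}

In this section $G=X(F)$, where $F$ is any infinite subfield of $\Fb$.

For a finite group $A$, let $P(A)\le R(A)$ be spanned by the characters $\Phi_\varphi$ of the projective indecomposable modules in characteristic $p$. Let $D(A)$ consist of the $\alpha\in R(A)$ that are orthogonal to every class function $f$ satisfying $f(g)=f(g_{p'})$ for all $g$. These functions are spanned by the virtual characters $\tilde\varphi$ of Lemma~\ref{brauer}, with $\varphi$ irreducible. Since $[\Phi_\varphi,\tilde\psi]=\delta_{\varphi\psi}$, we get $R(A)=P(A)\oplus D(A)$. Induction preserves both summands, so in the limit
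\[K_0(G)=P\oplus D,\qquad w\in P,\qquad\eps(D)=0.\]

\begin{proposition}\label{structure}
The following hold.
\begin{enumerate}
\item[(i)] $P$ is a free abelian group of rank $\aleph_0$.
\item[(ii)] $D$ is a free $\ZZ[1/p]$-module of rank $\kappa(G)$.
\item[(iii)] $\tau(D)$ consists of the rationals whose denominators divide $p^\infty c(G)$.
\end{enumerate}
\end{proposition}

The proof needs two lemmas. The first gives the $p$-divisibility of $D$. Its cohomological step is a version of Quillen's vanishing argument for general linear groups \cite[\S11]{Quillen}.

\begin{lemma}\label{congruence}
Let $g\in G$ and $a\ge1$. For all large $j$ and all $\chi\in\Irr(G_j)$, we have $\chi(g)\equiv\chi(g_{p'})\pmod{p^a}$ in the ring of algebraic integers.
\end{lemma}

\begin{proof}
Say $g\in G_i$, and put $\sigma=\sigma_i$. Lift $g$ to an element of $\mathbf G^\sigma$ with Jordan decomposition $su$. We may assume $u\ne1$. The group $C_{\mathbf G}(s)$ is connected and reductive, since $\mathbf G$ is simply connected. It has a $\sigma$-stable Borel subgroup $\mathbf B=\mathbf T\mathbf U$ containing $u$, where $\mathbf T$ is a $\sigma$-stable maximal torus and $\mathbf U$ is the unipotent radical. The element $s$ is central in $\mathbf B$. Write $B_k=T_kU_k$ for the group of fixed points of $\sigma^k$.

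Fix $n_0$. We claim that, for all large $k$,
\begin{equation}\label{vanish}
H^n(B_k,\FF_p)=H^n(U_k,\FF_p)^{T_k}=0\qquad(0<n\le n_0).
\end{equation}
Intersect $U_k$ with the filtration of $\mathbf U$ by root height. This gives a $T_k$-stable central series with elementary abelian factors $V$. Each $V$ embeds equivariantly in a direct sum of root groups. So the characters of $T_k$ on $V\otimes\Fb$ have the form $\alpha^{p^c}$, with $\alpha$ a positive root. Now use the cohomology of elementary abelian groups and the Lyndon--Hochschild--Serre spectral sequence. They show that every character of $T_k$ on $H^n(U_k,\Fb)$ is the inverse of a product $\lambda$ of at least one and at most $n$ characters $\alpha^{p^c}$. We must show that $\lambda\ne1$.

Choose $e,b\ge1$ such that $\sigma^e(t)=t^{p^b}$ for all $t\in\mathbf T$. Choose a cocharacter $\gamma$ of $\mathbf T$ and an integer $C$ such that $1\le\langle\alpha,\gamma\rangle\le C$ for all positive roots $\alpha$. Let $z$ generate $\FF_{p^{bk}}^\times$, and put
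\[t=\prod_{h=0}^{e-1}\sigma^{kh}(\gamma(z))\in T_k.\]
Composition with $\sigma$ sends each positive root to a $p$-power multiple of a positive root. Hence $\lambda(t)=z^M$, where $M$ is a nonempty sum of at most $n_0eC$ powers of $p$. On the other hand, a positive multiple of $p^{bk}-1$ is not a sum of fewer than $bk$ powers of $p$. To see this, reduce the exponents modulo $bk$ and repeatedly merge $p$ equal terms; the process ends at the base $p$ expansion of $p^{bk}-1$. So $\lambda(t)\ne1$ if $bk>n_0eC$, and \eqref{vanish} follows.

Let $\zeta$ be a root of unity of the same order as $u$. Choose $m$ such that $p^a$ divides $(1-\zeta)^m$, and take $n_0=2m$. By \eqref{vanish}, the groups $H^n(B_k,\ZZ)$ with $0<n\le2m$ are finite $p'$-groups. Let $\theta\in\Irr(B_k)$. By Lemma~\ref{atiyah}, some $p'$-multiple of $\theta-\theta(1)$ lies in $R_{2m}(B_k)$, and so restricts to an element of $R_1(\langle u\rangle)^m$. Evaluating at $u$ gives $\theta(u)\equiv\theta(1)\pmod{p^a}$. Since $s$ is central in $B_k$, we obtain $\theta(su)\equiv\theta(s)\pmod{p^a}$.

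To finish, take $k=f_j/f_i$, inflate $\chi$ to $\mathbf G^{\sigma_j}$, and apply this to the irreducible constituents of $\chi_{B_k}$.
\end{proof}

The second lemma gives the freeness of $D$. By a Brauer character of a locally finite group we mean the Brauer character of a finite-dimensional representation over $\Fb$. Call the group \emph{good} if its Brauer characters separate its classes of $p'$-elements. The complex span of the Brauer characters is an algebra with $1$. So in a good group, any class function agrees with a member of this span on any given finite set of $p'$-elements.

\begin{lemma}\label{good}
If $u$ is a $p$-element of $G$, then $C_G(u)$ is good.
\end{lemma}

\begin{proof}
We begin with three observations.

\medskip
(a) \emph{If $Y$ is good and $M$ is a finite normal $p'$-subgroup, then $Y/M$ is good.} Let $sM$ and $s'M$ be non-conjugate $p'$-elements. Some combination of Brauer characters of $Y$ is $1$ on $sM$ and $0$ on $s'M$. Replace each module by its submodule of $M$-fixed points. This averages the Brauer characters over the cosets of $M$, and gives the result.

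\medskip
(b) \emph{Let $Y_0\unlhd Y$ have finite index. Suppose that, for each $p'$-element $s\in Y$, the Brauer characters of $Y_0\langle s\rangle$ separate those of its $p'$-classes that lie in $Y_0s$. Then $Y$ is good.} Let $s,s'$ be non-conjugate $p'$-elements, and put $Y_1=Y_0\langle s\rangle$. The cosets of $Y_0$ in $Y_1$ are separated by linear characters. So, on any given finite set of $p'$-elements, some combination $f$ of Brauer characters of $Y_1$ agrees with the characteristic function of the $Y_1$-class of $s$. Take the set of elements that occur in the induction formulas for $f^Y(s)$ and $f^Y(s')$. Then $f^Y(s)>0=f^Y(s')$.

\medskip
(c) Let $\mathbf S$ be a simply connected semisimple group and $\mathbf T$ a torus. Suppose that each has Steinberg endomorphisms $\sigma_j$, with $\sigma_{j+1}$ a power of $\sigma_j$. Put $S=\bigcup_j\mathbf S^{\sigma_j}$, $T=\bigcup_j\mathbf T^{\sigma_j}$ and $L=S\times T$. Let a finite cyclic $p'$-group $\langle s\rangle$ act on $\mathbf S$ and $\mathbf T$ by algebraic automorphisms commuting with the $\sigma_j$. \emph{Then $L\rtimes\langle s\rangle$ is good.}

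By (b), it is enough to take $t\in\langle s\rangle$ and to separate, in $L\rtimes\langle t\rangle$, two $p'$-elements $(x,z)t$ and $(x',z')t$ that are not $L$-conjugate. If $z^{-1}z'\notin[T,t]$, a linear character of $T/[T,t]$ does this. Otherwise $xt$ and $x't$ are not $S$-conjugate. Choose $j$ with $x,x'\in S_j=\mathbf S^{\sigma_j}$. The two elements are not conjugate in $S_j\langle t\rangle=S_j\langle xt\rangle$, so some irreducible module $V$ of this finite group separates them.

The Brauer character of $V$ does not vanish identically on the coset $S_jt$. By Clifford theory for a cyclic quotient, $V$ is irreducible for $S_j$. By Lemma~\ref{steinberg}, its restriction to $S_j$ extends to an $\mathbf S$-module with $\sigma_j$-restricted highest weight. This module is $t$-invariant, because it is unique up to isomorphism. By Schur's lemma, an operator intertwining it with its $t$-twist is a scalar multiple of the given action of $t$ on $V$. Hence $V$ extends to $S\rtimes\langle t\rangle$, which proves (c).

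\medskip
Now lift $u$ to a unipotent element of $\mathbf G$. Its centralizer $\mathbf C$ is $\sigma_j$-stable for large $j$, and we consider only such $j$. Put $Y=\bigcup_j\mathbf C^{\sigma_j}$. Then $C_G(u)=Y/Z$, so by (a) it suffices to prove that $Y$ is good.

By the Schur--Zassenhaus theorem, non-conjugate $p'$-elements remain non-conjugate modulo a normal $p$-subgroup. Using the Lang--Steinberg theorem, we may therefore replace $\mathbf C$ by its quotient by the unipotent radical of $\mathbf C^\circ$. So assume that $\mathbf C^\circ$ is reductive. Let $\mathbf S$ be the simply connected cover of its derived subgroup, and let $\mathbf T$ be its connected centre. The $\sigma_j$ and the action of $\mathbf C$ lift uniquely to $\mathbf S$. The natural surjection $\mathbf S\times\mathbf T\to\mathbf C^\circ$ has a finite $p'$-group as its kernel.

Let $L$ be as in (c), and let $Y_0\unlhd Y$ be its image. By the Lang--Steinberg theorem, the index of the image of $(\mathbf S\times\mathbf T)^{\sigma_j}$ in $\mathbf C^{\sigma_j}$ is bounded independently of $j$. So $|Y:Y_0|$ is finite. For each $p'$-element $s\in Y$, the group $Y_0\langle s\rangle$ is a quotient of $L\rtimes\langle s\rangle$ by a finite $p'$-subgroup. It is good by (c) and (a). Hence $Y$ is good by (b).
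\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
(i) By Lemma~\ref{steinberg}, every irreducible Brauer character of $G_i$ extends to $G_{i+1}$; here we use that $Z$ is independent of $i$. The map $P(G_i)\to P(G_{i+1})$ is dual to restriction of virtual Brauer characters, so it is split injective. Hence $P$ is free. Its rank is infinite, since $G$ has $p'$-elements of infinitely many orders.

\medskip
(ii) Let $\alpha\in D(G_i)$ and $\chi\in\Irr(G_j)$, with $j\ge i$. Then
\[[\alpha^{G_j},\chi]=\frac1{|G_i|}\sum_{g\in G_i}\alpha(g^{-1})\bigl(\chi(g)-\chi(g_{p'})\bigr).\]
Apply Lemma~\ref{congruence} with $p^a>|G_i|_p$. For large $j$, this integer is divisible by $p$ for every $\chi$. Thus $\alpha^{G_j}\in pR(G_j)\cap D(G_j)=pD(G_j)$. So the torsion-free group $D$ is a $\ZZ[1/p]$-module.

Let $u$ be a $p$-element of $G$, possibly trivial, and let $\varphi$ be a Brauer character of $C_G(u)$. Define a class function $f=f_{u,\varphi}$ on $G$ by $f(us)=\varphi(s)$ for $p'$-elements $s\in C_G(u)$, and $f(g)=0$ if the $p$-part of $g$ is not conjugate to $u$. For finite $A\le G$ and $\alpha\in R(A)$,
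\[[\alpha,f_A]=\sum_v\frac1{|C_A(v)|}\sum_s\alpha(v^{-1}s^{-1})f(vs).\]
Here $v$ runs over representatives of the $A$-classes of $G$-conjugates of $u$ in $A$, and $s$ runs over the $p'$-elements of $C_A(v)$.

Let $\zeta$ be a root of unity of the same order as $u$. Since $v$ is central in $C_A(v)$, the function $s\mapsto\alpha(v^{-1}s^{-1})f(vs)$ is a $\ZZ[\zeta]$-combination of Brauer characters of $C_A(v)$. By Lemma~\ref{brauer}, the map $\langle\,\cdot\,,f_{u,\varphi}\rangle$ therefore takes values in $\ZZ[1/p,\zeta]$. This is a free $\ZZ[1/p]$-module of finite rank.

By Lemma~\ref{good}, every class function of $G$ agrees on $A$ with a combination of the $f_{u,\varphi}$. By \eqref{nondeg}, these maps embed $D$ in a product of copies of $\ZZ[1/p]$. So $D$ is free, by Lemma~\ref{modules}(i).

Pair with the characteristic functions of the classes. By \eqref{nondeg}, this identifies $K_0(G)\otimes\CC$ with the space of finitely supported functions on the set of classes of $G$. The subspace $P\otimes\CC$ corresponds to the functions supported on the $p'$-classes. Hence $D$ has rank $\kappa(G)$.

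\medskip
(iii) Let $A=G_i$, and let $\eta$ be the characteristic function of the set of nontrivial $p$-elements of $A$. The characteristic function of the set of all $p$-elements is orthogonal to $D(A)$. So $\tau(\alpha)=-[\alpha,\eta]$ for $\alpha\in D(A)$. Since $\eta$ is orthogonal to $P(A)$, we get
\[\tau(D(A))=\{[\alpha,\eta]:\alpha\in R(A)\}.\]
Suppose that a $p'$-subgroup $Q$ centralizes an element $u$ of order $p$, and let $\lambda$ be a nontrivial linear character of $\langle u\rangle$. Then $[(\lambda\times1_Q)^A,\eta]=-1/(p|Q|)$. Hence $1/c(A)\in\tau(D(A))$.

Conversely, $c(A)|A|_p\,\eta$ is a virtual character, by Brauer's characterization of characters. Indeed, write an elementary subgroup as $U\times Q$, with $U$ a $p$-group and $Q$ a $p'$-group. If $U=1$, the restriction is zero. Otherwise $|Q|$ divides $c(A)$, and the restriction is the product of $|A|_p\,\eta_U\in R(U)$ with an integer multiple of the regular character of $Q$.

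Thus $\tau(D(G_i))$ generates the $\ZZ[1/p]$-module $c(G_i)^{-1}\ZZ[1/p]$. Take the union over $i$ and use (ii).
\end{proof}

\section{The four invariants determine the group algebra}\label{inv}

We now prove Theorem~\ref{main1}.

Suppose that $\CC H\cong\CC G$. By Proposition~\ref{recognize}, $H$ is of Lie type over an infinite locally finite field, $|H|=|G|$, and there is an isomorphism $K_0(H)\to K_0(G)$ preserving $\tau$. By Proposition~\ref{structure}, the group $\bigcap_n\ell^nK_0(G)$ is zero for each prime $\ell\ne p$, and it is $D\ne0$ for $\ell=p$. The same proposition applies to $H$. So $H$ has characteristic $p$, and the isomorphism matches the summands $D$. Their ranks give $\kappa(H)=\kappa(G)$, and their images under $\tau$ give $c(H)=c(G)$.

Conversely, suppose that the invariants agree. Since $\eps(w)=1$, we can write
\[K_0(G)=\ZZ w\oplus P_0\oplus D,\qquad P_0=P\cap\ker\eps,\]
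where $P_0$ is free of rank $\aleph_0$. Write $K_0(H)=\ZZ w'\oplus P_0'\oplus D'$ in the same way, with homomorphisms $\eps'$ and $\tau'$. By hypothesis and Proposition~\ref{structure}, the modules $D$ and $D'$ have equal rank, $\tau(D)=\tau'(D')$, and $\tau(K_0(G))=\tau'(K_0(H))$.

Lemma~\ref{modules}(ii), over $\ZZ[1/p]$, gives an isomorphism $\phi:D\to D'$ with $\tau'\phi=\tau$. Since $\tau(w)=1\in\tau(D)$, both $P_0$ and $P_0'$ map onto the locally cyclic group $\tau(K_0(G))/\tau(D)$. The same lemma, over $\ZZ$, gives an isomorphism $\psi:P_0\to P_0'$ such that $\tau-\tau'\psi$ takes values in $\tau'(D')$. As $P_0$ is free, there is a homomorphism $\rho:P_0\to D'$ with $\tau'\rho=\tau-\tau'\psi$. Then
\[nw+x+y\longmapsto nw'+\psi(x)+\rho(x)+\phi(y)\qquad(x\in P_0,\ y\in D)\]
is an isomorphism preserving $w$, $\eps$ and $\tau$. It is an order isomorphism by Lemma~\ref{cone}. Hence $\CC G\cong\CC H$ by Lemma~\ref{elliott}. \qed

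\section{Proof of Theorem~\ref{main2}}\label{final}

Suppose that $\CC H\cong\CC G$ and $H\not\cong G$. By Theorem~\ref{main1}, $H=X'(F')$ has the same invariants as $G=X(F)$. By Lemma~\ref{symbol}, equation \eqref{eqsymbol} holds and $\omega(F')=\omega(F)$.

First assume that $e_d=e_d'$ for all $d$. For a prime $\ell\notin\omega(F)$, apply $[M]\mapsto x^{v_\ell(M)}$ to \eqref{eqsymbol} and cancel the nonzero polynomial $\sum e_dx^{v_\ell(d)}$. This gives $v_\ell(N)=v_\ell(N')$, so $F=F'$. In particular, $X=X'$ is impossible.

Now apply $[M]\mapsto x^{v_2(M)}y^{v_3(M)}$ to \eqref{eqsymbol}. This shows that we are in one of the three cases of Lemma~\ref{types}. When $p$ is odd, the numbers $s_k$ of Lemma~\ref{cent} are the same for all $q=q_i$, because $v_2(f_i)$ is constant.

\medskip
\emph{Case 1.} $\{X,X'\}=\{B_r,C_r\}$. Then $p$ is odd and $F=F'$. Lemma~\ref{cent}(iv) gives $c(G)_2\ne c(H)_2$, a contradiction.

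\medskip
In the other two cases, one of the groups has type $A_{n-1}$. Let $N_1$ be the supernatural degree of its field. Let $E$ be the field of the other group, and let $N_0$ be its degree. Equation \eqref{eqsymbol} reads
\[\sum_{d=2}^n[dN_1]=\sum_{\substack{1\le d\le n\\ d\ne m}}[2dN_0],\]
where $m=n$ in case (ii) of Lemma~\ref{types} and $m=n/2$ in case (iii). In both cases $m>1$ is odd. Taking the greatest common divisor of the terms on each side gives $N_1=2N_0$. Cancelling common terms then gives $mN_1=N_1$. So the group of type $A_{n-1}$ is $\PSL_n(E_2)$, and every prime divisor of $m$ lies in $\omega(F)$. From now on the $q_i$ refer to $E$, so that $E_2=\bigcup_i\FF_{q_i^2}$.

\medskip
\emph{Case 2.} $n=m$. If $p$ is odd, then $|\PSL_n(E_2)|_2=s_{n-1}$, while the order of the other group has $2$-part $s_{n-1}/2$. So $p=2$, and we have the first pair in the theorem.

\medskip
\emph{Case 3.} $n=2m$. If $p$ is odd, then $c(\PSL_n(E_2))_2=s_{n-2}/2$ by Lemma~\ref{cent}(i), while $c(\mathrm P\Omega_{2n}^-(E))_2\ge s_{n-2}$ by Lemma~\ref{cent}(iii). So $p=2$, and we have the second pair.

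\medskip
It remains to show that the groups in each pair have the same invariants. Let $p=2$, let $n=m$ or $2m$, and put $Q_i=q_i^2$. Since $mN_1=N_1$, we have
\[\lcm_i(Q_i^m-1)=\lcm_i(Q_i-1).\]
A prime dividing $\gcd(n,Q_i-1)$ is odd, so it lies in $\omega(F)$. It therefore has infinite exponent in $\lcm_i(Q_i-1)$. Hence the bounded factor $\gcd(n,Q_i-1)$ affects neither $|\PSL_n(E_2)|$ nor $c(\PSL_n(E_2))$.

In $\prod_{d=2}^n(Q_i^d-1)$, replace one factor $Q_i^m-1$ by $Q_i-1$. The result is $|\Sp_{2n-2}(q_i)|_{2'}$ if $n=m$, and $|\Omega^-_{2n}(q_i)|_{2'}$ if $n=2m$. The $2$-parts of both orders are infinite, so the two groups have the same order. They have the same value of $c$, by Lemma~\ref{cent}(i) and (ii). In both groups some involution centralizes elements of infinitely many odd orders, so $\kappa=\aleph_0$. By Theorem~\ref{main1}, their group algebras are isomorphic. \qed

\medskip
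The two groups in each pair are indeed non-isomorphic. The $2$-subgroups of $\PSL_n(E_2)$ have nilpotency class at most $n-1$. The other group contains a group of type $D_{n-1}$ over $E$, and so has a $2$-subgroup of class $2n-5$. This exceeds $n-1$, as $n\ge5$.

\begin{thebibliography}{99}
\bibitem{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, \emph{Nagoya Math. J.} \textbf{63} (1976), 1--91.
\bibitem{Atiyah} M. F. Atiyah, Characters and cohomology of finite groups, \emph{Publ. Math. IH\'ES} \textbf{9} (1961), 23--64.
\bibitem{BNOT} C. Bessenrodt, H. N. Nguyen, J. B. Olsson and H. P. Tong-Viet, Complex group algebras of the double covers of the symmetric and alternating groups, \emph{Algebra Number Theory} \textbf{9} (2015), 601--628.
\bibitem{BY} F. Bian and Y. Yang, Almost simple groups with identical character degree multisets, arXiv:2612.04755.
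\bibitem{Brauer} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics, Vol. I}, Wiley, 1963, 133--175.
\bibitem{Carter} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.
\bibitem{Elliott} G. A. Elliott, On the classification of inductive limits of sequences of semisimple finite-dimensional algebras, \emph{J. Algebra} \textbf{38} (1976), 29--44.
\bibitem{Gluck1} D. Gluck, Character value estimates for non-semisimple elements, \emph{J. Algebra} \textbf{155} (1993), 221--237.
\bibitem{Gluck2} D. Gluck, Sharper character value estimates for groups of Lie type, \emph{J. Algebra} \textbf{174} (1995), 229--266.
\bibitem{Hartley} B. Hartley, Simple locally finite groups, in \emph{Finite and Locally Finite Groups (Istanbul, 1994)}, Kluwer, 1995, 1--44.
\bibitem{HZ} B. Hartley and A. E. Zalesskii, On simple periodic linear groups: dense subgroups, permutation representations, and induced modules, \emph{Israel J. Math.} \textbf{82} (1993), 299--327.
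\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D. N. Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, \emph{Proc. London Math. Soc.} \textbf{60} (1990), 89--122.
\bibitem{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, Amer. Math. Soc., 2012.
\bibitem{Navarro} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.
\bibitem{Quillen} D. Quillen, On the cohomology and $K$-theory of the general linear groups over a finite field, \emph{Ann. of Math.} \textbf{96} (1972), 552--586.
\bibitem{Steinberg} R. Steinberg, Endomorphisms of linear algebraic groups, \emph{Mem. Amer. Math. Soc.} \textbf{80} (1968).
\bibitem{TV1} H. P. Tong-Viet, Alternating and sporadic simple groups are determined by their character degrees, \emph{Algebr. Represent. Theory} \textbf{15} (2012), 379--389.
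\bibitem{TV2} H. P. Tong-Viet, Simple exceptional groups of Lie type are determined by their character degrees, \emph{Monatsh. Math.} \textbf{166} (2012), 559--577.
\bibitem{TV3} H. P. Tong-Viet, Simple classical groups of Lie type are determined by their character degrees, \emph{J. Algebra} \textbf{357} (2012), 61--68.
\bibitem{Vasilev} A. V. Vasil'ev, Arithmetic invariants for finite simple and related groups, \emph{Algebra Logic} \textbf{65} (2026), 21--29; arXiv:2608.12783.
\bibitem{Zsigmondy} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.
\end{thebibliography}
\end{document}
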